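\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Critical metrics of the volume functional on the three-ball]{Critical metrics of the volume functional on the three-ball that are not geodesic balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the closed three-dimensional ball carries infinitely many Miao-Tam critical metrics, with scalar curvature $-6$ and positive potential, which are not locally conformally flat. Thus geodesic balls in space forms are not the only critical metrics of the volume functional on a ball. The new metrics converge to complements of hyperbolic knots, and they can have arbitrarily large volume and arbitrarily small boundary area. More generally, we construct critical metrics on every Dehn filling, with a ball removed, of a one-cusped hyperbolic three-manifold that admits an inversion.
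\end{abstract}

\maketitle

\section{Introduction}

A classical way to single out good metrics on a compact manifold is to look for critical points of a natural functional. For manifolds with boundary, Miao and Tam \cite{MT1} proposed to fix the boundary metric and a constant value of the scalar curvature, and to look for critical points of the volume; see also Corvino, Eichmair and Miao \cite{CEM}. The Euler-Lagrange equation leads to the following notion, which we name as in \cite{BDR,BDRR}.

\begin{definition}
Let $(M^n,g)$, $n\ge3$, be a compact connected Riemannian manifold with smooth boundary, and let $f$ be a smooth function with $f^{-1}(0)=\partial M$. We call $(M,g,f)$ a Miao-Tam critical metric, with potential $f$, if
\begin{equation}\label{MT}
\mathfrak L_g^*f:=-(\Delta f)g+\nabla^2f-f\,Ric=g .
\end{equation}
\end{definition}

Such a metric has constant scalar curvature $R$, and its boundary is umbilical. When $R<0$, the potential is positive in the interior, and \eqref{MT} is solvable exactly when $g$ is a critical point of the constrained volume functional \cite{MT1}. There are two standard families of solutions.

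\begin{example}[\cite{MT1}]\label{exball}
Geodesic balls in $\R^n$ and $\mathbb H^n$, and geodesic balls of radius different from $\pi/2$ in $\mathbb S^n$, are Miao-Tam critical metrics. For the ball of radius $r_0$ in $\mathbb H^3$ we have $f=\frac12(1-\cosh r/\cosh r_0)$ and $2\Vol(M)<|\partial M|$.
\end{example}

\begin{example}[\cite{MT2}]
Certain warped products over an interval are Miao-Tam critical metrics, for instance annuli around the neck of the Schwarzschild and AdS-Schwarzschild metrics. They have two boundary components. Their quotients by $\Z_2$ have connected boundary but are not simply connected.
\end{example}

Whether there are other solutions is the question that motivates \cite{MT2} and \cite{BDRR}. Its most basic case is whether a critical metric on the three-dimensional ball must be one of those in Example \ref{exball}. The following special case of \cite[Theorem 1.2]{MT2} is typical of what is known.

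\begin{theorem}[Miao-Tam, \cite{MT2}]\label{thmMT}
A simply connected, locally conformally flat Miao-Tam critical metric with connected boundary and $R\le0$ is isometric to a geodesic ball in $\R^n$ or $\mathbb H^n$.
\end{theorem}

In dimension three, geodesic balls have been characterized in many other ways. Barros, Di\'ogenes and Ribeiro \cite{BDR} assumed a divergence-free Bach tensor and a round boundary. Batista, Di\'ogenes, Ranieri and Ribeiro \cite{BDRR} used equality in a sharp estimate for the boundary area, or a pinching of the traceless Ricci tensor. Baltazar and Ribeiro \cite{BR} treated nonnegative sectional curvature, He \cite{He} nonnegative Ricci curvature, and da Silva and Baltazar \cite{SB} cyclic parallel Ricci tensor. See \cite{DGR} for a recent account. All these results need a geometric hypothesis. To our knowledge, the literature contains no critical metric on a ball other than those of Example \ref{exball}.

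We show that uniqueness fails on the three-ball. An \emph{inversion} of a one-cusped hyperbolic three-manifold is an isometry that acts as $-I$ on the first homology of the cusp torus. Our main result is the following.

\begin{theorem}\label{thmA}
Let $(Y,g_Y)$ be a complete orientable hyperbolic three-manifold of finite volume with one cusp, which admits an inversion. Let $M$ be obtained by removing an open ball from an arbitrary Dehn filling of $Y$. Then, for every sufficiently small $\alpha>0$, there is a Miao-Tam critical metric $(M,g_\alpha,f_\alpha)$ with scalar curvature $-6$ and with $f_\alpha>0$ in the interior. As $\alpha\to0$:
\begin{enumerate}
\item $(M,g_\alpha,f_\alpha)$ converges to $(Y,g_Y,\frac12)$ in the pointed $C^2$ topology;
\item $\Vol(M,g_\alpha)\to\Vol(Y)$ and $|\partial M|\to0$;
\item the mean curvature of $\partial M$ tends to a universal constant in $(0,2)$.
\end{enumerate}
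\end{theorem}

There is no condition on the length of the filling slope. We may therefore fill a knot complement along its meridian.

\begin{corollary}\label{corA}
The closed three-dimensional ball carries infinitely many pairwise non-isometric Miao-Tam critical metrics with scalar curvature $-6$ and positive potential which are not locally conformally flat. For every $\Lambda>0$ there is such a metric with $\Vol(M)>\Lambda$ and $|\partial M|<1/\Lambda$.
\end{corollary}

The boundary spheres of these metrics are far from round. The corollary therefore does not address the variant of the question, raised in \cite{MT2}, in which the boundary is assumed to be a standard sphere. Nor do we make any claim for $R\ge0$.

The boundary is a long thin tube that follows the knot almost all the way round and leaves a short gap. To build it, we cap the cusp with a solution foliated by flat tori, and at the bottom of the cap we insert the periodic black hole of Myers \cite{My} and Korotkin and Nicolai \cite{KN}. The two Killing fields of that solution are used with their roles exchanged. The length of the axial rotation becomes the potential, and the ``time'' circle becomes the meridian of the knot, so that the black hole closes the meridian by a disk. For this the meridian must be much shorter than the longitude, whereas the shape of the cusp is fixed by Mostow rigidity. A slow power-law drift in the periodic solution, acting over an exponentially long range of scales, reconciles the two requirements.

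Several ingredients come from earlier work. Capping hyperbolic cusps with black hole metrics is the idea of Anderson's Dehn filling for Einstein metrics \cite{An,Bam}, where the slopes have to be long. Small Schwarzschild black holes have recently been glued into static solutions by LeFloch and Rozoy \cite{LR} and by McCormick \cite{Mc}. Our passage to four dimensions and our gauge are like those of \cite{Mc}. The spectrum of the Riemannian Schwarzschild metric was first studied in \cite{GPY}. We prove the vanishing statement that we need, using in part the conformal cylinder of Agostiniani and Mazzieri \cite{AM}.

\section{Preliminaries}

From now on $n=3$ and $u=2f$. Equation \eqref{MT} with $R=-6$ is equivalent to
\begin{equation}\label{V}
\nabla^2u-u\,Ric=(3u-1)g,\qquad \Delta u=3(u-1).
\end{equation}
We write $p\asymp q$ if $p/q$ is bounded above and below by positive constants. We fix a smooth cutoff function $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,2]$ and $\chi=0$ on $[3,\infty)$.

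\subsection{A four-dimensional formulation}
Where $u>0$, put $G=g+u^2dt^2$ and
\[
\E(G)=\Ein(G)-3G+\frac2u\,g,
\]
where $\Ein$ is the Einstein tensor. The warped product formulas give
\[
\E(G)=-\frac1u(\mathfrak L_g^*u-2g)-\frac12(R_g+6)G .
\]
So \eqref{V} is equivalent to $\E(G)=0$. Since $\dv_G(g/u)=u^{-1}\dv_gg=0$, every pair $(g,u)$ satisfies
\begin{equation}\label{bianchi}
\dv_G\E(G)=0 .
\end{equation}

All tensors below are invariant under translations and reflections in $t$. Let $\delta=-\dv_G$ and $\delta^*\omega=\frac12\Lie_{\omega^\sharp}G$, and define
\[
L_G=D\E_G+\delta^*\delta,\qquad L^0_G=D\Ein_G+\delta^*\delta .
\]
These operators have the same self-adjoint principal symbol, and they are elliptic. Indeed, suppose that the symbol at $\zeta\neq0$ annihilates $h$. Contracting with $\zeta$ gives $h(\zeta,\cdot)=0$. Then the symbol of $D\Ein$ annihilates $h$, so $h$ is the symmetric product of $\zeta$ with a covector, and hence $h=0$. Thus the interior Schauder estimates \cite{DN} apply. By \eqref{bianchi}, if $\E(G)=0$ then $\delta\circ D\E_G=0$, and so $L_Gh=0$ implies $\delta\delta^*\delta h=0$. The same holds for $L_G^0$ when $G$ is Ricci-flat.

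Let $t$ have period $2\pi/a$. Collapsing the circles of $M\times S^1$ over $\partial M$ gives a closed four-manifold $X$ with an action of $O(2)$. We call the fixed set $\partial M$ the \emph{axis}. An invariant $C^2$ metric on $X$ has the form $\tilde G=\tilde g+\tilde u^2dt^2$, with $\tilde u=0$ and $|\nabla\tilde u|=a$ on the axis. The term $2g/u$ in $\E$ is unbounded there, but a conformal change removes the singularity.

\begin{lemma}\label{lemaxis}
Let $W=1+\tilde u/a^2$ and $G=W^{-2}\tilde G$. Then $\E(G)=\Ein(\tilde G)+\mathcal Q(\tilde G)$, where, with derivatives taken with respect to $\tilde g$,
\begin{equation}\label{Q}
\begin{split}
\mathcal Q={}&\frac3{W^2}\Big(\frac{|\nabla\tilde u|^2}{a^4}-1\Big)\tilde G\\
&+\frac2{a^2W}\Big(\nabla^2\tilde u-(\Delta\tilde u)\tilde G-\frac{|\nabla\tilde u|^2-a^2}{\tilde u}\,\tilde g\Big).
\end{split}
\end{equation}
Near the axis, $\mathcal Q(\tilde G)$ and $\Lie_\xi G$ belong to $C^{0,1/2}(X)$ and depend smoothly on the invariant metric $\tilde G\in C^{2,1/2}$ and the invariant vector field $\xi\in C^{1,1/2}$. The same is true for any other H\"older exponent.
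\end{lemma}

\begin{proof}
Formula \eqref{Q} follows from $2g/u=2\tilde g/(W\tilde u)$ and
\[
\Ein(G)=\Ein(\tilde G)+2W^{-1}\big(\nabla^2_{\tilde G}W-(\Delta_{\tilde G}W)\tilde G\big)+3W^{-2}|dW|^2\tilde G .
\]
Take coordinates $(x,y)\in\R^2\times\R^2$ in which $O(2)$ acts linearly on $x$, and let $K=\partial_t$. Then $\tilde u/(a|x|)$ is the square root of a Cartesian component of $\tilde G$ evaluated at $((|x|,0),y)$. So it is a positive $C^{2,1/2}$ function of $(|x|,y)$. The tensor $K\otimes K/|x|$ is Lipschitz, and
\[
\nabla^2\tilde u=-\tilde u^{-1}Rm_{\tilde G}(\cdot,K,\cdot,K),\qquad \xi(\tilde u)=\tfrac12\tilde u^{-1}(\Lie_\xi\tilde G)(K,K).
\]
This takes care of everything but the last term of \eqref{Q}.

For that term, $\varphi=|\nabla\tilde u|^2-a^2=\frac12|\nabla K|^2_{\tilde G}-a^2$ is an invariant $C^{1,1/2}$ function on $X$ that vanishes on the axis. By invariance its gradient also vanishes there. On such functions, $\varphi\mapsto\varphi/|x|$ and $\varphi\mapsto\varphi\,K\otimes K/|x|^3$ are bounded linear maps into $C^{0,1/2}$. Also $\tilde g=\tilde G-K^\flat\otimes K^\flat/\tilde u^2$. Hence all the terms are built from bounded multilinear maps and smooth functions.
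\end{proof}

If $\tilde G=\ell^2\hat G$ with $\ell$ small, then $\Ein(\tilde G)=\Ein(\hat G)$, while every term of \eqref{Q} acquires at least one factor $\ell$. Likewise $\Lie_\xi G-\Lie_\xi\tilde G$ has relative size $O(\ell)$.

\subsection{Solutions foliated by flat tori}
Let $g=ds^2+\bar g(s)$, with $\bar g(s)$ a translation invariant metric on the $(x,y)$-plane, and let $u=u(s)$. Put $\mathcal A=\sqrt{\det\bar g}$ and $S=\frac12\bar g^{-1}\bar g'$. Then \eqref{V} is equivalent to
\begin{equation}\label{ode}
(\mathcal AuS)'=\mathcal A(3u-1)I,\qquad(\mathcal Au')'=3\mathcal A(u-1),
\end{equation}
together with the constraint $u\det S+u'\tr S=3u-2$.

\begin{lemma}\label{lemneck}
There are $c_*>1$ and a family of solutions
\[
G_{\alpha,c}=ds^2+A^2dx^2+B^2dy^2+u^2dt^2,\qquad0<s\le4,
\]
of $\E=0$, depending smoothly on $(\alpha,c)$ near $(0,c_*)$, with the following properties. The estimates hold for all derivatives, uniformly in the parameters.
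\begin{enumerate}
\item There is a coordinate $\tau$, with $ds=c^{-1}ABu\,d\tau$ and $\tau\to-\infty$ as $s\to0$, such that
\[
\log A-\alpha\tau,\qquad\log B-(\alpha^2-\alpha)\tau,\qquad\log(u/c)-(1-\alpha)\tau
\]
are $O(e^{\tau/2})$ as $\tau\to-\infty$.
\item There is a smooth function $c(\alpha)$, with $c(0)=c_*$, such that $G_{\alpha,c(\alpha)}$ extends to all $s>0$. There are constants $A_\infty,B_\infty\asymp1$ for which $e^{-s}A-A_\infty$, $e^{-s}B-B_\infty$ and $u-1$ are $O(e^{-s})$ as $s\to\infty$.
\item For $\alpha=0$ we have $A=B$. The functions $A$ and $u$ are analytic on $[0,\infty)$, with $u(0)=0$ and $u'(0)=c$. At $c=c_*$ we have $u'>0$, the function $\partial_c\log A$ is bounded, and $\partial_cu$ is unbounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $C=u/c$, $P=3(ABC)^2$ and $Q=(AB)^2C/c$. In the variable $\tau$, \eqref{ode} reads
\[
(\log A)_{\tau\tau}=(\log B)_{\tau\tau}=P-Q,\qquad(\log C)_{\tau\tau}=P-3Q .
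\]
The constraint says that the second elementary symmetric function of $(\log A)_\tau$, $(\log B)_\tau$ and $(\log C)_\tau$ equals $P-2Q$. The difference of its two sides is a first integral.

For small $\alpha$ and functions as in (1), $P$ and $Q$ are $O(e^{3\tau/4})$. Integrating twice from $-\infty$ and applying the contraction principle, we obtain a unique solution satisfying (1) for $\tau\ll0$. It depends smoothly on the parameters. It satisfies the constraint because $\alpha(\alpha^2-\alpha)+\alpha^2(1-\alpha)=0$.

For $\alpha=0$ the solution is explicit. The function $\Theta(\sigma)=\cosh^{2/3}(3\sigma/2)$ satisfies
\[
\Theta'^2=\Theta^2-\Theta^{-1},\qquad\Theta''=\Theta+\tfrac12\Theta^{-2}.
\]
One solution of $(\Theta^2v')'=3\Theta^2v$ is $\Theta'$. Let $v$ be the solution that equals $\frac12\Theta'\int_\sigma^\infty(\Theta\Theta')^{-2}$ for $\sigma>0$. Then
\[
v=O(e^{-3\sigma}),\qquad\Theta^2(\Theta'v'-\Theta''v)=-\tfrac12,\qquad v(0)=\tfrac13 .
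\]
From $\Theta^2v'=-3\int_\sigma^\infty\Theta^2v$ we see that $v>0$ and $v'<0$ on $\R$, and that $v'\le-e^{-2}$ for $\sigma\le-1$. Hence $v(-s_*)=1$ for a unique $s_*>0$.

For $s_0>0$, put $\sigma=s-s_0$ and
\[
A=B=\frac{\Theta(\sigma)}{\Theta(s_0)},\qquad u=1-v(\sigma)+\frac{1-v(-s_0)}{\Theta'(s_0)}\,\Theta'(\sigma).
\]
The metric has $R=-6$, and $\Delta u=3(u-1)$. Moreover $\Theta'u'-\Theta''u=-\Theta$, which is the tangential part of \eqref{V}. So \eqref{V} holds. We have $u(0)=0$ and $u'(0)=\coth(3s_0/2)$, so this is the solution with $\alpha=0$ and $c=\coth(3s_0/2)$. Set $c_*=\coth(3s_*/2)$. The coefficient of $\Theta'(\sigma)$ has a simple zero at $s_0=s_*$, and (3) follows. By smooth dependence on parameters, the nearby solutions extend to $s\le4$.

Finally, \eqref{ode} is an autonomous system for $(A'/A,B'/B,u,u')$. On the three-dimensional constraint manifold, the point $(1,1,1,0)$ is a hyperbolic equilibrium with eigenvalues $-2,-3,1$. The orbit with $(\alpha,c)=(0,c_*)$ lies in its stable manifold. The variation in $c$ is transversal to the stable manifold, since $\partial_cu$ is unbounded. The implicit function theorem and the stable manifold theorem give (2).
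\end{proof}

\subsection{The periodic solution}
The Riemannian Schwarzschild metric of mass $m$ is
\[
G_S=Vd\phi^2+V^{-1}dr^2+r^2(d\theta^2+\sin^2\theta\,d\psi^2),\qquad V=1-2m/r .
\]
It is smooth on $\R^2\times\mathbb S^2$ when $\phi$ has period $8\pi m$ and $\psi$ has period $2\pi$. In the coordinates $\rho=r\sqrt V\sin\theta$, $z=(r-m)\cos\theta$ it takes Weyl's form
\begin{equation}\label{weyl}
e^{2U}d\phi^2+e^{2\gamma-2U}(d\rho^2+dz^2)+\rho^2e^{-2U}d\psi^2,
\end{equation}
with functions $U_0=\frac12\log V$ and $\gamma_0$. Here $U_0$ is the Newtonian potential of the rod $\{\rho=0,\,|z|\le m\}$, of total mass $m$. A metric \eqref{weyl} is Ricci-flat whenever $U(\rho,z)$ is harmonic on $\R^3$, with cylindrical coordinates $(\rho,\psi,z)$, and
\begin{equation}\label{gamma}
d\gamma=\rho(U_\rho^2-U_z^2)\,d\rho+2\rho U_\rho U_z\,dz .
\end{equation}

Let $m=\alpha/2$ be small. Following \cite{My,KN}, set
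\[
U=U_0+U_1,\qquad U_1=\sum_{j\in\Z\setminus\{0\}}\Big(U_0(\rho,z-j)+\frac m{|j|}\Big),
\]
and let $\gamma$ solve \eqref{gamma} with $\gamma(0,\frac12)=0$. Denote the resulting metric \eqref{weyl} by $G^{\rm per}$.

\begin{lemma}\label{lemKN}
If $\phi$ has a suitable period $\beta=4\pi\alpha e^{O(\alpha)}$, then $G^{\rm per}$ is smooth. It is invariant under $z\mapsto z+1$ and $z\mapsto-z$. Moreover:
\begin{enumerate}
\item on $\{|z|\le\frac34,\ \rho\le4\}$, after rescaling $\phi$ by $e^{O(\alpha)}$, we have $|\nabla^j(G^{\rm per}-G_S)|\le C_j\alpha r^{-j}$;
\item for $\rho\ge1$ we have, with all derivatives,
\[
U=\alpha\log\rho+U_\infty+O(\alpha e^{-\rho}),\qquad\gamma=\alpha^2\log\rho+\gamma_\infty+O(\alpha e^{-\rho}),
\]
where the constants $U_\infty$ and $\gamma_\infty$ are $O(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We recall the argument; compare \cite{GH,KN}. The function $U$ is even and $1$-periodic in $z$. Hence $\gamma_z$ is odd and periodic, and $\gamma$ is even and periodic. Since $\gamma$ is constant on each interval of $\{\rho=0\}$ between two rods, it vanishes on all of them. So the metric is smooth there. Expanding $U$ in a Fourier series in $z$ and using \eqref{gamma} gives (2).

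In the region of (1), $U_1$ is a smooth function of $(\rho^2,z)$, all of whose derivatives are $O(\alpha)$. For $\gamma_1=\gamma-\gamma_0$, equation \eqref{gamma} becomes
\[
\begin{split}
d\gamma_1={}&4m\,\frac{\partial U_1}{\partial(\rho^2)}\sin^2\theta\,dr+2m\,\frac{\partial U_1}{\partial z}\,d\cos\theta\\
&+\rho(U_{1,\rho}^2-U_{1,z}^2)\,d\rho+2\rho U_{1,\rho}U_{1,z}\,dz .
\end{split}
\]
Thus $U_1$ and $\gamma_1$ are smooth functions of $(r,\cos\theta)$, and they are $O(\alpha)$ together with their derivatives by $r\partial_r$ and $\partial_{\cos\theta}$. Also $\gamma_1=0$ for $\theta=0,\pi$, and $2U_1-\gamma_1=2U_1(0,m)$ for $r=2m$. Now
\[
G^{\rm per}=e^{2U_1}Vd\phi^2+e^{2\gamma_1-2U_1}(V^{-1}dr^2+r^2d\theta^2)+e^{-2U_1}r^2\sin^2\theta\,d\psi^2 .
\]
This is smooth on the Schwarzschild manifold when $\beta=8\pi me^{-2U_1(0,m)}$, and (1) follows.
\end{proof}

\section{Key Lemmas}

This section contains a vanishing lemma for each model geometry, followed by a lemma on boundary regularity. A pointwise bound for a solution of $Lh=0$ or $L^0h=0$ implies the corresponding scale-invariant bounds for its derivatives. We use this without comment.

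We first fix a weight. Consider the exact cusp $ds^2+e^{2s}(dx^2+dy^2)+dt^2$, $s\in\R$, and tensors that are invariant in $x$ and $y$. In the obvious orthonormal frame, $Lh=0$ is a system of ordinary differential equations with constant coefficients. We fix $\nu\in(0,\frac1{50})$ such that $-\nu$ is not the real part of a characteristic root. Then
\begin{equation}\label{cuspline}
Lh=0\ \text{ and }\ |h|\le Ce^{-\nu s}\text{ for all }s\in\R\quad\Longrightarrow\quad h=0 .
\end{equation}

\begin{lemma}\label{lemflat}
Let $h$ solve $L^0h=0$ on the Euclidean space $(\R^k\setminus\mathcal P)\times\R^{4-k}$, where $\mathcal P$ is discrete and $h$ depends only on $p\in\R^k$. Near each $p_0\in\mathcal P$, suppose that $k=3$ and $|h|=O(|p-p_0|^{-3/4})$, or that $k=2$ and $|h|=O(|p-p_0|^\nu)$. Then $h$ extends smoothly across $\mathcal P$. If the extension is $O(|p|^\nu)$ at infinity, it is constant.
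\end{lemma}

\begin{proof}
In both cases $\varrho^{-2}\int_{|p-p_0|<\varrho}|h|\to0$ as $\varrho\to0$. A cutoff argument shows that $h$ is a distributional solution across $p_0$, and so it is smooth. The interior gradient estimate on large balls then gives $\nabla h=0$.
\end{proof}

\begin{lemma}\label{lemS}
Let $h$ be a smooth solution of $L^0h=0$ on the Schwarzschild manifold with $|h|=O(r^{-3/4})$. Suppose that $h$ is invariant under rotations and reflections in $\psi$, and under $(\phi,\theta)\mapsto(-\phi,\pi-\theta)$. Then $h=0$.
\end{lemma}

\begin{proof}
We take $m=1$. Integrating $\delta\delta^*\delta h=0$ against $\delta h$ shows that $\delta h$ is a Killing form. It is therefore harmonic, and it vanishes because it decays. So $D\,Ric(h)=0$. Then $\tr h$ is harmonic and vanishes too, and
\begin{equation}\label{lich}
\nabla^*\nabla h=2\mathring Rh,\qquad(\mathring Rh)_{ij}=R_{ikjl}h^{kl}.
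\end{equation}

\emph{Step 1: $h$ is invariant under rotations and reflections in $\phi$.} Let $\bar h$ be the average of $h$ over this group. Then $h-\bar h$ is traceless and satisfies \eqref{lich}. Let $e_1=V^{1/2}\partial_r$ and $e_2=V^{-1/2}\partial_\phi$, and let $e_3,e_4$ be orthonormal and tangent to $\mathbb S^2$. The planes $e_1\wedge e_2$ and $e_3\wedge e_4$ have curvature $2r^{-3}$, and the mixed planes have curvature $-r^{-3}$. So $2\mathring R$ acts as $qr^{-3}$ on each of the following types of traceless tensors:
\begin{itemize}
\item[(a)] multiples of $e_1^2+e_2^2-e_3^2-e_4^2$, with $q=8$;
\item[(b)] mixed tensors, spanned by $e_i\cdot e_j$ with $i\le2<j$, with $q=2$;
\item[(c)] traceless tensors on one of the two planes, with $q=-4$.
\end{itemize}

Decompose $h-\bar h$ by type, by Fourier mode $e^{ij\phi/4}$, and by weight $\sigma$ under the rotations of $(e_1,e_2)$. The frame is parallel along $e_1$. Along $e_2$ the pair $(e_1,e_2)$ rotates at the rate $r^{-2}V^{-1/2}$, and $e_3,e_4$ are parallel. Integrate \eqref{lich} against $h-\bar h$ and discard the derivatives along $\mathbb S^2$. With $D=r(r-2)$, and summing over the components $\mathsf h$, we obtain
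\begin{equation}\label{form}
0\ge\sum\int_{\mathbb S^2}\int_2^\infty\Big(D|\partial_r\mathsf h|^2+\Big[\frac{(jr^2/4-\sigma)^2}D-\frac qr\Big]|\mathsf h|^2\Big)dr .
\end{equation}
Let $p(r)$ be an affine function with $p\,\mathsf h=0$ at $r=2$. Expanding $\int D|\partial_r\mathsf h-p\mathsf h/D|^2\ge0$ gives
\[
\int_2^\infty D|\partial_r\mathsf h|^2\,dr\ge-\int_2^\infty\Big(p'+\frac{p^2}D\Big)|\mathsf h|^2\,dr .
\]

For type (c), the bracket in \eqref{form} is positive. For type (b), we have $\sigma=\pm1$ and we take $p=2-r$. Then $-(p'+p^2/D)=2/r$ cancels the curvature term, and what remains is positive almost everywhere. For type (a), we have $\sigma=0$ and $j\ne0$, since the mode $j=0$ belongs to $\bar h$. Thus $\mathsf h=0$ at $r=2$, and we may take $p=4-\frac32r$. The resulting coefficient of $|\mathsf h|^2$ is at least
\[
\frac{r^4}{16D}-\frac8r+\frac32-\frac{p^2}D=\frac{(r-2)(r+4)}{16}>0 .
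\]
Hence $h=\bar h$.

\emph{Step 2: $h$ is a Lie derivative.} By Step 1, $h$ is a variation of metrics of the form $g+v^2d\phi^2$. We denote variations by dots. As in \cite{AM}, put
\[
\hat g=\tfrac14(1-v^2)^2g,\qquad\varphi=\log\frac{1+v}{1-v}.
\]
In terms of $\hat g$, the Ricci-flat equations are
\begin{equation}\label{cyl}
Ric-\coth\varphi\,\nabla^2\varphi+d\varphi^2=|\nabla\varphi|^2\hat g,\qquad\Delta\varphi=0 .
\end{equation}
The Schwarzschild metric corresponds to $\hat g=d\varphi^2+g_{\mathbb S^2}$, with $r=1+\cosh\varphi$. By Bochner's formula, $P=|\nabla\varphi|^2$ satisfies
\[
\Delta P-\coth\varphi\,\langle\nabla\varphi,\nabla P\rangle=2|\nabla^2\varphi|^2 .
\]
Linearizing at the cylinder, we get $\Delta\dot P-\coth\varphi\,\partial_\varphi\dot P=0$.

Now $P=16|\nabla v|_g^2(1-v^2)^{-4}$. Smoothness at $r=2$, with the period of $\phi$ fixed, forces $|\nabla v|_g=\frac14$ there. So $\dot P=0$ at $\varphi=0$. At infinity $\dot P=O(r^{1/4})=o(\cosh\varphi)$, and $\cosh\varphi$ solves the same linear equation. The maximum principle gives $\dot P=0$.

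Let $\xi=\dot\varphi\,\partial_\varphi+\xi^\top$, where $\xi^\top$ is tangent to $\mathbb S^2$, vanishes at $\varphi=0$, and is chosen by integration in $\varphi$ so that $\dot{\hat g}-\Lie_\xi\hat g$ has no mixed components. Since $\dot\varphi$ is odd in $\varphi$ and $\xi^\top$ is even, $\xi$ is smooth on $\R^2\times\mathbb S^2$. After subtracting $\Lie_\xi G_S$ from $h$ we have $\dot\varphi=0$. Since $\dot P=0$, the variation $\dot{\hat g}$ is then a family $k(\varphi)$ of tensors on $\mathbb S^2$.

The second equation in \eqref{cyl} and the mixed part of the first say that $\partial_\varphi k$ is traceless and divergence-free on $\mathbb S^2$. Hence $\partial_\varphi k=0$. The tangential part now says that $k$ does not change the Gauss curvature of $\mathbb S^2$ to first order, so $k$ is a Lie derivative. We conclude that the original tensor is $h=\Lie_\xi G_S$, for a smooth field $\xi$ that is independent of $\phi$ and tangent to the slices $\{\phi=\text{const}\}$.

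\emph{Step 3: $h=0$.} By averaging, we may assume that $\xi$ is invariant under rotations and reflections in $\psi$, and under $\theta\mapsto\pi-\theta$. This group fixes no nonzero vector of $\R^3$ and no nonzero skew matrix.

In isotropic coordinates $g=\Omega^2g_{\R^3}$, where $\Omega$ and $v$ are radial and $|\Omega'|\le Cv'$ near infinity. Since $\xi(v)=\dot v=O(r^{-3/4})$, we obtain $\Lie_\xi g_{\R^3}=O(r^{-3/4})$, with derivatives. Hence $\partial^2\xi=O(r^{-7/4})$, and $\partial\xi$ tends to a skew matrix, which vanishes by symmetry. Thus $\partial\xi=O(r^{-3/4})$ and $\xi=O(r^{1/4})$.

Since $h$ is traceless and divergence-free, $\nabla^*\nabla\xi=0$. So the Euclidean Laplacian of $\xi$ is $O(r^{-11/4})$, and $\xi$ tends to a constant vector. This vector also vanishes by symmetry. As $|\xi|^2$ is subharmonic, $\xi=0$.
\end{proof}

Next, let $G_*=G_{0,c_*}$, defined for $0<s<\infty$. The tensors
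\[
k_1=\partial_cG_{0,c}\big|_{c=c_*},\qquad k_2=2A^2(dx^2-dy^2),\qquad k_3=2A^2dx\,dy
\]
lie in the kernel of $D\E_{G_*}$. Fix $\omega_0=\chi_0(s)\,ds$, where $\chi_0\ge0$ is smooth, nonzero and supported in $(2,3)$.

\begin{lemma}\label{lemplanar}
Let $h$ be invariant under translations in $(x,y)$ and under $(x,y)\mapsto(-x,-y)$. Suppose that $|h|=O(s^\nu)$ as $s\to0$, that $|h|=O(e^{-\nu s})$ as $s\to\infty$, and that
\[
L_{G_*}h=\sum_{j=1}^3b_j\,D\E\big(\chi(s)k_j\big)+b_4\,\delta^*\omega_0
\]
for some $b\in\R^4$. Then $h=0$ and $b=0$.
\end{lemma}

\begin{proof}
Put $J=A^2u$ and $q=2(A'/A)^2+(u'/u)^2>0$. For a function $\lambda(s)$ we have
\begin{equation}\label{radial}
\delta\delta^*(\lambda\,ds)=\big(-J^{-1}(J\lambda')'+q\lambda\big)ds .
\end{equation}
This operator has a regular singular point at $s=0$, with exponents $\pm1$.

By symmetry, $\delta h-b_4\omega_0=\lambda\,ds$ for some $\lambda$. Taking the divergence of the equation shows that $\lambda$ lies in the kernel of \eqref{radial}. It is $O(s^{\nu-1})$, hence $O(s)$, as $s\to0$, and it tends to zero at infinity. By the maximum principle $\lambda=0$. Therefore $\delta h=b_4\omega_0$, and
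\[
\tilde h=h+(1-\chi)\sum_{j=1}^3b_jk_j
\]
satisfies $D\E(\tilde h)=0$.

Now let $\lambda=\int_0^s\tilde h_{ss}=O(s^{1+\nu})$. The tensor $\tilde h-\delta^*(\lambda\,ds)$ has no $ds^2$ component. Write it as $\dot{\bar g}=2\bar gk$, $\dot u=uv$, where $k$ and $v$ are $O(s^\nu)$. Linearizing \eqref{ode}, we see that near $s=0$ the derivatives of
\[
J\Big(k'+(\tr k+v)\frac{A'}AI\Big)\qquad\text{and}\qquad A^2\big((uv)'+u'\tr k\big)
\]
are $O(|k|+|v|)$. Both expressions tend to zero as $s\to0$. Let $\mathfrak m(s)=\sup_{(0,s]}(|k|+|v|)$. The first expression gives $|k|\le Cs\,\mathfrak m$, and then the second gives $|v|\le Cs\,\mathfrak m$. So $k$ and $v$ vanish near $s=0$, and hence everywhere. Thus
\[
\tilde h=\delta^*(\lambda\,ds)=\lambda'ds^2+\lambda AA'(dx^2+dy^2)+\lambda uu'\,dt^2 .
\]

We compare this with the definition of $\tilde h$ as $s\to\infty$. The traceless part in $(x,y)$ gives $b_2=b_3=0$. By Lemma \ref{lemneck}(3), the trace in $(x,y)$ shows that $\lambda$ is bounded, and the $dt^2$ component then gives $b_1=0$. Therefore $h=\delta^*(\lambda\,ds)$, $\lambda\to0$ at infinity, and
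\[
(J\lambda')'=Jq\lambda-b_4J\chi_0 .
\]
For $s\le2$, $\lambda$ solves the homogeneous equation and is $o(s)$, so it vanishes there. If $b_4\ne0$, then $-\lambda/b_4$ is nondecreasing and eventually positive, which is impossible. Hence $b_4=0$ and $\lambda=0$.
\end{proof}

\begin{lemma}\label{lemhyp}
Let $h$ solve $Lh=0$ for the metric $g_Y+dt^2$. Suppose that $|h|=O(e^{\nu\,\mathrm{dist}})$, where $\mathrm{dist}$ is the distance in $Y$ to a fixed point. Then $h=0$.
\end{lemma}

\begin{proof}
The cross sections of the cusp have area $O(e^{-2\,\mathrm{dist}})$, which justifies all the integrations by parts below. First, $\delta h$ is a Killing form on $Y$, so it vanishes. Write $h=k+2v\,dt^2$. Linearizing \eqref{V} gives $\Delta v=3v$, so $v=0$, and then $D\,Ric(k)=-2k$. Taking the trace gives $\Delta\tr k=2\tr k$, so $\tr k=0$, and then $\nabla^*\nabla k=2k$. Koiso's Bochner argument \cite[Chapter 12]{Be} now gives
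\[
0\le\frac12\int_Y|\nabla_ik_{jl}-\nabla_jk_{il}|^2=\int_Y|\nabla k|^2-3\int_Y|k|^2=-\int_Y|k|^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lemreg}
Let $\Sigma$ be a closed surface. Let $(g,u)$ be a smooth solution of \eqref{V} on $(0,1)\times\Sigma$. Suppose that $g$, $u$ and all their derivatives along $\Sigma$ are of class $C^2$ on $[0,1)\times\Sigma$, and that $u=0$ and $du\neq0$ on $\{0\}\times\Sigma$. Then $g$ and $u$ are smooth up to the boundary in the collar coordinates defined by the flow of $\nabla u/|\nabla u|^2$.
\end{lemma}

\begin{proof}
In these coordinates $g=N^2du^2+\bar g$. Let $S$ be the shape operator of the level sets of $u$. Say that a tensor is in $\mathcal C^k$ if all its derivatives along $\Sigma$ are $k$ times continuously differentiable in $u$, up to $u=0$. By hypothesis, and by the dependence of flows on initial data, $\bar g,N,S\in\mathcal C^0$. Equations \eqref{V} give
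\[
\partial_u\bar g=2N\bar gS,\qquad\partial_uN=N^2\tr S+3(1-u)N^3,\qquad\partial_u(uS)=-NI+uF,
\]
where $F=N\big(Ric_{\bar g}-(\tr S)S+3I\big)-\nabla^2_{\bar g}N$.

Suppose that $\bar g,N,S\in\mathcal C^k$. Then $\bar g,N\in\mathcal C^{k+1}$ and $F\in\mathcal C^k$. With $F_1=\int_0^uF\in\mathcal C^{k+1}$, the last equation integrates to
\[
S(u)=F_1(u)-\int_0^1(NI+F_1)(\sigma u)\,d\sigma .
\]
So $S\in\mathcal C^{k+1}$, and the lemma follows by induction.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{thmA}}
We construct approximate solutions that depend on $\alpha$ and on a parameter $d\in\R^3$. We correct them up to a three-dimensional error, and then choose $d$ so that this error vanishes. All constants are independent of $\alpha$ and $d$.

\medskip
\noindent\textbf{Step 1: Matching the parameters.}
Write the cusp of $Y$ as
\[
(-\infty,0]\times\R^2/\Lambda_Y,\qquad d\sigma^2+e^{2\sigma}g_{\R^2}.
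\]
We choose the coordinates so that the filling slope is a generator of $\Lambda_Y$ on the positive first coordinate axis, and so that the inversion acts as $-I$ on $\R^2$. Its square is the identity on the cusp, so the inversion is an involution.

For small $d=(d_1,d_2,d_3)$ put
\[
c=c(\alpha)+d_1,\qquad E_d=\begin{pmatrix}e^{d_2}&d_3\\0&e^{-d_2}\end{pmatrix}.
\]
The lattice $\Lambda_d=E_d\,\mathrm{diag}(A_\infty^{-1},B_\infty^{-1})\Lambda_Y$ has generators $(l_1,0)$ and $(l_2,l_3)$, with $l_1,l_3\asymp1$ and $l_2$ bounded. Let $\vartheta=l_2/l_1$, and divide $G^{\rm per}$ by the isometry $(\phi,z)\mapsto(\phi+\vartheta\beta,z+1)$.

For a small number $\eta>0$, to be chosen shortly, set
\[
\eps=e^{U_\infty-\gamma_\infty}\eta^{1-\alpha+\alpha^2},\qquad a=c\,e^{\gamma_\infty}\eta^{-\alpha^2},
\]
and introduce the coordinates
\[
\tau=\log(\eta\rho),\qquad x=\eps e^{U_\infty}\eta^{-\alpha}\phi,\qquad y=\eta z,\qquad t=\psi/a .
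\]
By Lemmas \ref{lemKN}(2) and \ref{lemneck}(1), the metrics $\eps^2G^{\rm per}$ and $G_{\alpha,c}$ agree with the same Kasner metric
\[
e^{2(1-\alpha+\alpha^2)\tau}d\tau^2+e^{2\alpha\tau}dx^2+e^{2(\alpha^2-\alpha)\tau}dy^2+c^2e^{2(1-\alpha)\tau}dt^2,
\]
up to relative errors $O(e^{-\rho})$ and $O(e^{\tau/2})$, respectively.

The periods in $(x,y)$ are $(l,0)$ and $(\vartheta l,\eta)$, where $l=\beta e^{2U_\infty-\gamma_\infty}\eta^{(1-\alpha)^2}$. We define $\eta$ by $\eta/l=l_3/l_1$, that is,
\begin{equation}\label{eta}
\eta^{\alpha(2-\alpha)}=\beta e^{2U_\infty-\gamma_\infty}\,l_3/l_1\asymp\alpha .
\end{equation}
The period lattice is then $e^{-T}\Lambda_d$, where $e^{-T}=\eta/l_3$. By \eqref{eta}, $\eta$ tends to zero faster than any power of $\alpha$. Moreover,
\begin{equation}\label{sizes}
\eta^\alpha\asymp\alpha^{1/2},\qquad\eta^{\alpha^2}\to1,\qquad\eps\asymp\alpha^{-1/2}\eta,\qquad e^{-T}\asymp\eta .
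\end{equation}
Let $\eta_0$ be the value of $\eta$ for $d=0$. From now on $|d|\le\eta_0^{1/6}$. Since $\log(\eta/\eta_0)=O(|d|/\alpha)$, we have $\eta\asymp\eta_0$. Also $a\to c_*$ as $\alpha\to0$.

\medskip
\noindent\textbf{Step 2: The approximate solution.}
We define a metric $G^0$ by three interpolations.
\begin{itemize}
\item Start with $\eps^2G^{\rm per}$, and pass to $G_{\alpha,c}$ with the cutoff $\chi(\eta^{1/2}\rho)$.
\item In the coordinates $(x',y')=E_d^{-1}(x,y)$ the latter metric is $E_d^*G_{\alpha,c}$. Pass from it to $G_{\alpha,c(\alpha)}$, written in $(x',y')$, with the cutoff $\chi(s)$.
\item Pass to $ds^2+e^{2s}(A_\infty^2dx'^2+B_\infty^2dy'^2)+dt^2$ with the cutoff $\chi(s-T/2)$.
\end{itemize}
By the choice of the lattice, the last metric is $g_Y+dt^2$ on the cusp, with $\sigma=s-T$. We attach the rest of $Y\times S^1$ at $s=T$.

The result is a smooth metric on a closed four-manifold $X$. It is invariant under $O(2)$, acting on $t$, and under the involution that extends the inversion by $(\phi,z)\mapsto(-\phi,-z)$. In Steps 3 and 4, \emph{invariant} refers to both symmetries.

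Let us identify $X/O(2)$. The part $\{\rho\le1\}$ is a circle bundle over the annulus with coordinates $(\rho,z)$, with the $\phi$-circles collapsed over the rod $\{\rho=0,\,|z|\le m\}$. Collapsing them over all of $\{\rho=0\}$ would give a solid torus whose meridian is the $\phi$-circle. So this part is a solid torus with a neighborhood of an arc of its core removed. The $\phi$-circle is the filling slope. Hence $X/O(2)=M$, and the axis is the sphere $\{\rho=0,\ m\le z\le1-m\}$.

We define a local scale $\ell$ and a weight $w$ as follows, with $r$ computed on the fundamental domain $|z|\le\frac12$:
\[
\begin{array}{c|ccc}
&\rho\le1&\rho\ge1,\ s\le1&1\le s\le T\\ \hline
\ell&\eps r&s&1\\
w&r^{-3/4}&(s/\eps)^\nu&\eps^{-\nu}e^{-\nu s}
\end{array}
\]
Both are constant on the rest of $X$. The definitions agree up to bounded factors where the regions meet, since $s\asymp\eps$ at $\rho=1$. By \eqref{sizes},
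\begin{equation}\label{wbound}
C^{-1}\eta^\nu\le w\le C\eta^{-\nu}.
\end{equation}
Where $\rho\ge1$, the tori $\{s=\text{const}\}$ have diameter $O(\eps)$ for $s\le1$, and $O(e^{s-T})$ for $1\le s\le T$.

By Lemmas \ref{lemneck} and \ref{lemKN}, the metric $\ell(p)^{-2}G^0$ has uniformly bounded geometry on a ball of fixed radius about each point $p$, once the short circles are unwrapped. Let $\|h\|_2$ be the supremum over $p$ of the $C^{2,1/2}$ norm of $\ell(p)^{-2}h$ on this ball. Let $\|F\|_0$ be the supremum of the $C^{0,1/2}$ norm of $F$. Thus $|h|_{G^0}\le\|h\|_2$ and $\ell^2|F|_{G^0}\le\|F\|_0$. The norms $\|h\|_{2,w}$ and $\|F\|_{0,w}$ are defined in the same way, after dividing by $w(p)$.

For $\tilde G=G^0+h=\tilde g+\tilde u^2dt^2$, set
\begin{equation}\label{Gh}
G_h=W^{-2}\tilde G,\qquad W=1+\chi(\rho)\,\tilde u/a^2,
\end{equation}
where $\chi(\rho)$ is extended by zero to all of $X$. On $\{\rho\le3\}$, Lemma \ref{lemaxis} and the remark after it show that $\E(G_h)-\Ein(\tilde G)$ is $O(\eps)$ in our norms, together with its derivatives in $h$. Elsewhere $G_h=\tilde G$.

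On $\{2\le s\le3\}$, the tensor $\E(G^0)$ depends smoothly on $(\alpha,d)$ in the coordinates $(s,x',y',t)$, and it vanishes for $d=0$. For $j=1,2,3$, let $Z_j$ be its derivative in $d_j$ at $d=0$, extended by zero. Then $Z_j\to D\E_{G_*}(\chi k_j)$ as $\alpha\to0$. Put $Z_4=\delta^*\omega_0$. We claim that
\begin{equation}\label{error}
\Big\|\E(G_0)-\sum_{j=1}^3d_jZ_j\Big\|_0\le C\eta^{1/4},
\end{equation}
where $G_0$ denotes \eqref{Gh} with $h=0$. The contributions are as follows.
\begin{itemize}
\item On $\{\rho\le3\}$ the error is $O(\eps)$.
\item On $\{3\le\rho\le2\eta^{-1/2}\}$ the metric is Ricci-flat. The error is $O(\ell^2/u)$, which is $O((\eta\rho)^{1-\alpha})$.
\item The three interpolations contribute $O(\eta^{1/4})$, $O(|d|^2)$ and $O(e^{-T/2})$, respectively.
\end{itemize}
Elsewhere $\E(G^0)=0$. This proves \eqref{error}.

\medskip
\noindent\textbf{Step 3: The linear estimate.}
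On $(X,G^0)$ consider the operator
\[
L=L^0_{G^0}+(1-\chi(\rho))(L_{G^0}-L^0_{G^0}).
\]
Its zeroth order coefficients are $O(\ell^{-1})$ larger than those of $L^0$ at most, so they are bounded at scale $\ell$ and the additional term is negligible where $\ell$ is small. The local Schauder estimates give
\begin{equation}\label{schauder}
\|h\|_{2,w}\le C\big(\|Lh\|_{0,w}+\sup|h|/w\big).
\end{equation}
The same estimate holds without the weight. Both hold for all $O(2)$-invariant tensors.

Let $\mathcal H$ be the space of invariant $C^{2,1/2}$ tensors whose components $h_{\rho\rho}$, $h_{\phi\phi}$, $h_{\phi z}$, $h_{zz}$ vanish at the point $\rho=1$, $\phi=z=\psi=0$. It has codimension four among invariant tensors.

\begin{proposition}\label{proplin}
For small $\alpha$ and every invariant $F\in C^{0,1/2}$, there is a unique $(h,b)\in\mathcal H\times\R^4$ with $Lh-\sum_{j=1}^4b_jZ_j=F$. It satisfies
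\begin{equation}\label{linest}
\|h\|_{2,w}+\eps^\nu|b|\le C\|F\|_{0,w}.
\end{equation}
In particular, by \eqref{wbound}, $\|h\|_2+|b|\le C\eta^{-2\nu}\|F\|_0$.
\end{proposition}

\begin{proof}
Up to a compact operator, $L$ is a self-adjoint elliptic operator on the closed manifold $X$ that commutes with the symmetries. So it has index zero on invariant tensors. The same is then true of the operator on $\mathcal H\times\R^4$, and it suffices to prove \eqref{linest}.

Suppose that \eqref{linest} fails. Then there are $\alpha_i\to0$ and $(h_i,b_i)$ with
\[
\|h_i\|_{2,w}+\eps_i^\nu|b_i|=1,\qquad\|F_i\|_{0,w}\to0 .
\]
Let $p_i$ be any sequence of points. Consider the metrics $\ell(p_i)^{-2}G^0$ and the tensors $\ell(p_i)^{-2}h_i/w(p_i)$, with the short circles unwrapped. A subsequence converges in $C^2_{loc}$ to a tensor $h$ on a model space. The limit inherits the symmetries, and it is invariant along the directions that have collapsed. After passing to a further subsequence, one of the following cases occurs.

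\begin{enumerate}
\item \emph{$r/\alpha$ is bounded.} The model is the Schwarzschild metric, $L^0h=0$ and $|h|\le Cr^{-3/4}$. By Lemma \ref{lemS}, $h=0$.

\item \emph{$r/\alpha\to\infty$ and $r\to0$.} The model is $(\R^3\setminus\{0\})\times\R$, and $h$ is independent of $\phi$ with $|h|\le C|p|^{-3/4}$. By Lemma \ref{lemflat}, $h=0$.

\item \emph{$r$ tends to a positive number.} The model is the flat manifold $\R^2\times S^1$ minus a point, times $\R$. The tensor $h$ is independent of $\phi$. It is $O(r^{-3/4})$ at the puncture and $O(\rho^\nu)$ at infinity. By Lemma \ref{lemflat}, its lift to $\R^4$ is constant. Being $O(2)$-invariant, it is a combination of $d\rho^2+\rho^2d\psi^2$, $d\phi^2$, $d\phi\,dz$ and $dz^2$. The definition of $\mathcal H$ gives $h=0$.

\item \emph{$\rho\to\infty$ and $s\to0$.} The Kasner exponents tend to $(0,0,1)$, so the model is the flat space $(\R^2\setminus\{0\})\times\R^2$. The tensor $h$ is invariant along the second factor, and $|h|\le C|p|^\nu$. By Lemma \ref{lemflat}, $h=0$.

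\item \emph{$s$ tends to a positive number.} The model is $G_*$. The limits of $\eps_i^\nu h_i$ and $\eps_i^\nu b_i$ satisfy the hypotheses of Lemma \ref{lemplanar}, so both vanish.

\item \emph{$s\to\infty$ and $T-s\to\infty$.} The model is the exact cusp, and $h=0$ by \eqref{cuspline}.

\item \emph{$p_i$ stays over a compact subset of $Y$.} The model is $g_Y+dt^2$, and $h=0$ by Lemma \ref{lemhyp}.
\end{enumerate}

Applying (5) to points with $s=1$ gives $\eps_i^\nu b_i\to0$. Taking $p_i$ where $|h_i|/w$ is at least half its supremum gives $\sup|h_i|/w\to0$. Since $\|Z_j\|_{0,w}\le C\eps^\nu$, estimate \eqref{schauder} yields $\|h_i\|_{2,w}\to0$. This contradicts the normalization.
\end{proof}

\noindent\textbf{Step 4: The nonlinear equation.}
For $(h,b)\in\mathcal H\times\R^4$, let $\xi=(\delta h-b_4\omega_0)^\sharp$, computed with $G^0$. Define
\[
\mathcal F(h,b)=\E(G_h)+\tfrac12\Lie_\xi G_h-\sum_{j=1}^3(d_j+b_j)Z_j .
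\]
By Lemma \ref{lemaxis}, $\mathcal F$ is a smooth map into the invariant $C^{0,1/2}$ tensors. In the unweighted norms it has the following properties.
\begin{itemize}
\item $\|\mathcal F(0,0)\|_0\le C\eta^{1/4}$, by \eqref{error}.
\item Its differential at the origin differs by $O(\eps)$ from the operator of Proposition \ref{proplin}.
\item Its second differential is uniformly bounded on a ball of fixed radius.
\end{itemize}
We have $\frac14-2\nu>\frac15$, $2\nu<\frac15$ and $\eps\le\eta^{1/2}$. So, for small $\alpha$, the contraction principle gives a unique solution of $\mathcal F(h,b)=0$ with
\begin{equation}\label{small}
\|h\|_2+|b|\le\eta^{1/5}.
\end{equation}
In fact this solution has norm $O(\eta^{1/4-2\nu})$.

Fix $\alpha$. The manifolds $X$ for different $d$ can be identified equivariantly so that all the data depend smoothly on $d$. By uniqueness and the implicit function theorem, $b$ depends continuously on $d$. By \eqref{small}, the map $d\mapsto-(b_1,b_2,b_3)$ sends the ball $\{|d|\le\eta_0^{1/6}\}$ into itself. Brouwer's theorem provides a fixed point. For this value of $d$, the metric $G=G_h$ satisfies
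\begin{equation}\label{gauged}
\E(G)+\tfrac12\Lie_\xi G=0 .
\end{equation}

By \eqref{bianchi} and approximation,
\[
\int_X\langle\E(G),\Lie_\zeta G\rangle_G\,dV_G=0
\]
for every $C^1$ vector field $\zeta$ supported away from the axis. The tensor $\E(G)$ is bounded and $G$ is Lipschitz on $X$. Since the axis has codimension two, there are cutoff functions that vanish near it, tend to $1$, and have gradients tending to zero in $L^1$. So the identity also holds for $\zeta=\xi$. With \eqref{gauged}, this gives $\int_X|\E(G)|^2dV_G=0$. Therefore
\[
g=W^{-2}\tilde g,\qquad u=\tilde u/W
\]
solve \eqref{V} on $M$. They are of class $C^2$ up to the boundary. Moreover $u>0$ in the interior, while $u=0$ and $|\nabla u|=a$ on $\partial M$.

\medskip
\noindent\textbf{Step 5: Regularity.}
Let $\Phi_\sigma$ be the flow of a smooth $O(2)$-invariant vector field $\zeta$ on $X$. The metric $\Phi_\sigma^*\tilde G$ solves \eqref{gauged} with the data $G^0$, $\chi(\rho)$ and $\omega_0$ replaced by their pullbacks, and these depend smoothly on $\sigma$.

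Subtracting the two equations, we find that $k_\sigma=(\Phi_\sigma^*\tilde G-\tilde G)/\sigma$ satisfies a linear equation whose right side is bounded in $C^{0,1/2}$ as $\sigma\to0$. By \eqref{small}, the operator of this equation differs from $L$ by $O(\eta^{1/5})$ in operator norm. So it obeys the unweighted form of \eqref{schauder}. As $k_\sigma$ is bounded in $C^0$, it is bounded in $C^{2,1/2}$. Hence $\Lie_\zeta\tilde G\in C^{2,1/2}$.

The iterated Lie derivatives satisfy the linearized equation, with right sides that depend smoothly on those of lower order. The same argument therefore shows by induction that they all lie in $C^{2,1/2}$.

The fields $\zeta$ give all directions in the interior of $M$, and all tangential directions near $\partial M$. Thus $(g,u)$ is smooth in the interior and satisfies the hypotheses of Lemma \ref{lemreg}. It is therefore smooth up to the boundary, after a change of collar that does not alter the diffeomorphism type of $M$. So $g_\alpha=g$ and $f_\alpha=u/2$ define a Miao-Tam critical metric with $R=-6$.

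\medskip
\noindent\textbf{Step 6: The limit $\alpha\to0$.}
Outside $\{s\le T/2+3\}$ we have $G^0=g_Y+dt^2$. These regions exhaust $Y$, so (1) follows from \eqref{small}. The remaining part of $M$ has volume $O(\eps^3+\eta^2e^T)$, which tends to zero. By \eqref{weyl}, the boundary has area $(1+o(1))\,\eps^2\beta(1-\alpha)$. This proves (2). Finally, \eqref{MT} gives $\nabla^2f=-\frac12g$ on $\partial M$. So the mean curvature is $1/|\nabla f|=2/a$, which tends to $2/c_*\in(0,2)$. The proof of Theorem \ref{thmA} is complete.\qed

\begin{remark}
The inversion is needed in Lemma \ref{lemS}. Without it, translation of the Schwarzschild metric in the $z$-direction produces a kernel element. Geometrically, the symmetry selects the position of the gap along the knot. We have not removed this hypothesis.
\end{remark}

\subsection{Proof of Corollary \ref{corA}}
Let $K\subset\mathbb S^3$ be a two-bridge knot that is not a torus knot, for instance the figure-eight knot. Its complement $Y$ is hyperbolic \cite{Me}. Two-bridge knots are invertible, so there is a homeomorphism of $Y$ that reverses both the meridian and the longitude. By Mostow-Prasad rigidity it is homotopic to an isometry, which is an inversion. Filling along the meridian gives $\mathbb S^3$. Hence Theorem \ref{thmA} produces Miao-Tam critical metrics $g_\alpha$ on the closed three-ball.

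Their boundary areas are positive and tend to zero, so infinitely many of them are pairwise non-isometric. For small $\alpha$ we have $2\Vol(M)>|\partial M|$, so they are not geodesic balls in $\mathbb H^3$. By Theorem \ref{thmMT} they are not locally conformally flat.

Finally, the volume of a hyperbolic alternating knot tends to infinity with the twist number of a prime alternating diagram \cite{La}. So hyperbolic two-bridge knots have unbounded volume. Given $\Lambda$, choose $K$ with $\Vol(Y)>\Lambda$, and then choose $\alpha$ small.\qed

\begin{thebibliography}{99}

\bibitem{AM} V. Agostiniani and L. Mazzieri, \emph{On the geometry of the level sets of bounded static potentials}, Comm. Math. Phys. 355 (2017), 261--301.

\bibitem{An} M. T. Anderson, \emph{Dehn filling and Einstein metrics in higher dimensions}, J. Differential Geom. 73 (2006), 219--261.

\bibitem{BR} H. Baltazar and E. Ribeiro Jr, \emph{Remarks on critical metrics of the scalar curvature and volume functionals on compact manifolds with boundary}, Pacific J. Math. 297 (2018), 29--45.

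\bibitem{Bam} R. Bamler, \emph{Construction of Einstein metrics by generalized Dehn filling}, J. Eur. Math. Soc. 14 (2012), 887--909.

\bibitem{BDR} A. Barros, R. Di\'ogenes and E. Ribeiro Jr, \emph{Bach-flat critical metrics of the volume functional on 4-dimensional manifolds with boundary}, J. Geom. Anal. 25 (2015), 2698--2715.

\bibitem{BDRR} R. Batista, R. Di\'ogenes, M. Ranieri and E. Ribeiro Jr, \emph{Critical metrics of the volume functional on compact three-manifolds with smooth boundary}, J. Geom. Anal. 27 (2017), 1530--1547.

\bibitem{Be} A. Besse, \emph{Einstein Manifolds}, Springer, Berlin, 1987.

\bibitem{CEM} J. Corvino, M. Eichmair and P. Miao, \emph{Deformation of scalar curvature and volume}, Math. Ann. 357 (2013), 551--584.

\bibitem{SB} A. da Silva and H. Baltazar, \emph{On static manifolds and related critical spaces with cyclic parallel Ricci tensor}, arXiv:1811.04447.

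\bibitem{DGR} R. Di\'ogenes, J. Gon\c{c}alves and E. Ribeiro Jr, \emph{Spectral properties for critical metrics of the volume functional}, arXiv:2609.18717.

\bibitem{DN} A. Douglis and L. Nirenberg, \emph{Interior estimates for elliptic systems of partial differential equations}, Comm. Pure Appl. Math. 8 (1955), 503--538.

\bibitem{GH} R. Geroch and J. B. Hartle, \emph{Distorted black holes}, J. Math. Phys. 23 (1982), 680--692.

\bibitem{GPY} D. J. Gross, M. J. Perry and L. G. Yaffe, \emph{Instability of flat space at finite temperature}, Phys. Rev. D 25 (1982), 330--355.

\bibitem{He} H. He, \emph{Critical metrics of the volume functional on three-dimensional manifolds}, Math. Nachr. 296 (2023), 2838--2849.

\bibitem{KN} D. Korotkin and H. Nicolai, \emph{A periodic analog of the Schwarzschild solution}, arXiv:gr-qc/9403029.

\bibitem{La} M. Lackenby, \emph{The volume of hyperbolic alternating link complements}, Proc. London Math. Soc. 88 (2004), 204--224.

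\bibitem{LR} P. G. LeFloch and L. Rozoy, \emph{Schwarzschild-de Sitter space is not rigid}, arXiv:2611.31019.

\bibitem{Mc} S. McCormick, \emph{Static systems with many black holes and positive cosmological constant}, arXiv:2612.13691.

\bibitem{Me} W. Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology 23 (1984), 37--44.

\bibitem{MT1} P. Miao and L.-F. Tam, \emph{On the volume functional of compact manifolds with boundary with constant scalar curvature}, Calc. Var. Partial Differential Equations 36 (2009), 141--171.

\bibitem{MT2} P. Miao and L.-F. Tam, \emph{Einstein and conformally flat critical metrics of the volume functional}, Trans. Amer. Math. Soc. 363 (2011), 2907--2937.

\bibitem{My} R. C. Myers, \emph{Higher-dimensional black holes in compactified space-times}, Phys. Rev. D 35 (1987), 455--466.

\end{thebibliography}

\end{document}
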